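\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Isog{\mathrm{Isog}}
\def\pp{\mathfrak{p}}
\def\LL{\mathcal{L}}
\def\GG{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Isogeny classes and Frobenius twists]
{Isogeny classes and Frobenius twists of abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which abelian varieties over a finitely generated field of characteristic $p$ have a finite isogeny class, and which have an isogeny class that is finite up to Frobenius twist. Isogenies of every degree are allowed. For abelian varieties of dimension at least two with endomorphism ring $\Z$, finiteness up to Frobenius twist is equivalent to being ordinary, and this remains true over function fields with constant field $\bar{\F}_p$. We deduce a finiteness theorem of Shafarevich type.
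\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $K$ of characteristic $p$. We denote by $\bar K$ an algebraic closure of $K$ and by $P\subset\bar K$ the perfect closure of $K$, and we set $\Gal(K)=\Aut(\bar K/K)$. Throughout, $X$ is an abelian variety over $K$ of dimension $g\ge1$. Its $p$-rank $f$ is defined by $X[p](\bar K)\cong(\Z/p)^f$, and $X$ is \emph{ordinary} if $f=g$. We call $X$ \emph{isotrivial} if over $\bar K$ it is isogenous to an abelian variety defined over $\bar{\F}_p$. The set of $K$-isomorphism classes of abelian varieties that are $K$-isogenous to $X$ is denoted by $\Isog(X,K)$.

Over a number field the corresponding set is finite, by Faltings \cite{F1}. If $K$ is finitely generated over $\F_p$, the work of Zarhin and Mori (see \cite{MB2,Z14}) shows that isogenies \emph{of degree prime to $p$} lead from $X$ to only finitely many abelian varieties. The condition on the degree cannot be dropped. Indeed, the Frobenius twists $X^{(p^n)}$ are all isogenous to $X$, and for a non-isotrivial elliptic curve no two of them are isomorphic.

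Let us say that $Y$ and $Y'$ belong to the same \emph{Frobenius class} if $Y^{(p^a)}\cong Y'^{(p^b)}$ for some $a,b\ge0$. Disregarding Frobenius twists restores finiteness for non-isotrivial elliptic curves (see \cite{BLV}), and it underlies Szpiro's form of the Shafarevich conjecture for semistable curves of higher genus \cite{Sz}. For abelian varieties of higher dimension it is not always enough. One can twist the factors of a product separately, and there are the non-constant pencils of mutually isogenous supersingular surfaces studied by Moret-Bailly \cite{MB1}. This leaves the problem of deciding for which $X$ the finiteness theorem for isogeny classes holds in characteristic $p$ with no condition on the degree. We solve it here for all finitely generated fields.

The answer depends on the $p$-rank and on one further integer. Put
$$E=\End_K(X)\otimes\Q,\qquad E_p=E\otimes\Q_p=\prod_{\pp}E_\pp ,$$
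where $\pp$ runs through the places above $p$ of the center of $E$. Each $E_\pp$ is the algebra of $m_\pp\times m_\pp$ matrices over a division algebra. Correspondingly, the $p$-divisible group $X[p^\infty]$ is isogenous to a product $\prod_\pp X_\pp$. Let $\Sigma_\pp\subset[0,1]$ be the set of distinct slopes of $X_\pp$, where \'etale groups have slope $0$ and multiplicative groups have slope $1$. We define
$$\delta(X)=\sum_\pp m_\pp\,(\#\Sigma_\pp-1).$$
If $\End_K(X)=\Z$, then $\delta(X)+1$ is the number of distinct slopes of $X$.

We prove three theorems.

\begin{thm}\label{main}
Let $K$ be an infinite field, finitely generated over $\F_p$.
\begin{itemize}
\item[(i)] The set $\Isog(X,K)$ is finite if and only if $f\ge g-1$ and $X$ is isotrivial.
\item[(ii)] The set $\Isog(X,K)$ consists of finitely many Frobenius classes if and only if $f\ge g-1$ and $\delta(X)\le1$.
\end{itemize}
\end{thm}

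\begin{thm}\label{trivial}
Let $K$ be finitely generated of positive transcendence degree over $\F_p$ or over $\bar{\F}_p$, and assume that $\End_K(X)=\Z$. Then $\Isog(X,K)$ consists of finitely many Frobenius classes if and only if $X$ is ordinary or $g=1$.
\end{thm}

Now let $U$ be a smooth geometrically connected curve over a field $k\subset\bar{\F}_p$, and fix a prime $\ell\neq p$. We call an abelian variety over $k(U)$ \emph{tame on $U$} if the Galois action on its $\ell$-adic Tate module factors through the tame fundamental group of $U$. An abelian variety with good reduction on $U$ is tame on $U$ if it is semistable at the missing points, or if $p>2g+1$.

\begin{thm}\label{shaf}
Fix $U$ and $g$. Among the $g$-dimensional abelian varieties $X$ over $K=k(U)$ that are tame on $U$, each of the following collections falls into finitely many Frobenius classes:
\begin{itemize}
\item[(i)] for $k$ finite, those with $f\ge g-1$ and $\delta(X)\le1$;
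\item[(ii)] for $k$ finite or $k=\bar{\F}_p$, the ordinary ones with $\End_K(X)=\Z$.
\end{itemize}
\end{thm}

\begin{rem}
Part (ii) is a counterpart in characteristic $p$ of Faltings' finiteness theorem over complex function fields \cite{F2}. By Theorem \ref{main}, no further isogeny class can be added to the collection in (i). By Theorem \ref{trivial}, when $g\ge2$ no non-ordinary isogeny class with endomorphism ring $\Z$ can be added to the collection in (ii).
\end{rem}

\begin{rem}
At the prime $p$, the finiteness assertions depend on de Jong's theorem on homomorphisms \cite{dJ} and on the work of Tsuzuki \cite{Ts} and D'Addezio \cite{DA} on minimal slopes. For constant field $\bar{\F}_p$ we also use a lemma and an isogeny argument of Zarhin \cite{Z13}, and a finiteness theorem of Litt \cite{Li}.
\end{rem}

\begin{ex}
Let $K$ be as in Theorem \ref{main}, let $X$ be ordinary, and suppose that $E$ is a totally real field. A polarization makes each $X_\pp$ isogenous to its dual, so $\Sigma_\pp=\{0,1\}$. Thus there are finitely many Frobenius classes in $\Isog(X,K)$ exactly when $E$ has a single place above $p$.
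\end{ex}

\begin{ex}[Counterexample]
Theorem \ref{main} does not extend as it stands to constant field $\bar{\F}_p$. A constant ordinary elliptic curve over $\bar{\F}_p(t)$ has $\delta=0$. It is nevertheless isogenous to infinitely many constant curves, and the Frobenius class of each of them is finite. For such fields we obtain a criterion only when $\End_K(X)=\Z$.
\end{ex}

Section \ref{small} disposes of the case $f\le g-2$. The Galois-theoretic input is collected in Section \ref{galois}. Section \ref{lattices} turns the case $f\ge g-1$ into a compactness question about a $p$-adic group, and the three theorems are deduced in Section \ref{proofs}.

\section{Abelian varieties of small $p$-rank}\label{small}

We first pass to the perfect closure.

\begin{lem}\label{perfect}
Base change embeds $\Isog(X,K)$ in $\Isog(X,P)$ and induces a bijection on Frobenius classes. One of the two sets is finite if and only if the other is.
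\end{lem}

\begin{proof}
Homomorphisms of abelian varieties do not change under a purely inseparable extension of the ground field, because they are represented by an \'etale scheme. This gives the embedding. The operation $Y\mapsto Y^{(p)}$ is a bijection of $\Isog(X,P)$ that maps $\Isog(X,K)$ into itself. Every $Y$ over $P$ is defined over some $K^{1/p^n}$, and then $Y^{(p^n)}$ is defined over $K$. This gives the bijection on Frobenius classes. If $\Isog(X,K)$ is finite, then twisting permutes it, and it follows that $\Isog(X,K)=\Isog(X,P)$.
\end{proof}

\begin{lem}\label{moebius}
Assume that $K$ is not algebraic over $\F_p$. Let $y_1,\dots,y_r,a,b,c,d\in\bar K$ with $ad-bc\ne0$. Then there are infinitely many $t\in K$ such that $ct+d\neq0$ and
$$\frac{at+b}{ct+d}\ne y_i^{p^n}\qquad\text{for all $i$ and all $n\in\Z$}.$$
\end{lem}

\begin{proof}
Choose $u\in K$ transcendental over $\F_p$. Let $R\subset\bar K$ be the ring generated by $u,a,b,c,d,(ad-bc)^{-1}$ and the $y_i$. A maximal ideal of $R\otimes_{\F_p[u]}\F_p(u)$ gives an $\F_p[u]$-homomorphism from $R$ to a finite extension of $\F_p(u)$, of degree $e$, say. Its image is integral at almost all places. Reduce it at a place above an irreducible polynomial in $u$ of large degree $s$. We obtain a homomorphism $\rho$ from $R$ to a field with at most $p^{es}$ elements, such that $\rho(\F_p[u])$ has $p^s$ elements. It extends to the perfection of $R$.

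The elements $y_i^{p^n}$ have at most $res$ different images under $\rho$. On the other hand, as $t$ runs through the elements of $\F_p[u]$ with $\rho(ct+d)\neq0$, the quotient $\rho(at+b)/\rho(ct+d)$ takes at least $p^s-1$ values. For large $s$ we have $p^s-1>res$. Then all $t$ in some residue class of $\F_p[u]$ have the required property.
\end{proof}

The next proof uses the familiar device of moving a subgroup $\alpha_p$ in a pencil, as in \cite{MB1}. We tell the members of the pencil apart by saturating lattices under an operator of slope zero, a construction that appears in \cite{Zi}.

\begin{thm}\label{infinite}
Assume that $K$ is not algebraic over $\F_p$ and that $f\le g-2$. Then $\Isog(X,K)$ contains infinitely many Frobenius classes.
\end{thm}

\begin{proof}
By Lemma \ref{perfect} we may work over $P$. There every $p$-divisible group is canonically the product of an \'etale, a local-local and a multiplicative part. Let $N$ be the rational contravariant Dieudonn\'e module of the local-local part of $X[p^\infty]$, with its operators $F$ and $V=pF^{-1}$. Its dimension is $d=2(g-f)\ge4$.

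By a \emph{lattice} we mean, in this proof, a full $W(P)$-lattice in $N$ stable under $F$ and $V$. Every lattice $M$ is the Dieudonn\'e module of the local-local part of some $Y\in\Isog(X,P)$. The corresponding module of $Y^{(p^a)}$ is isomorphic to $F^aM$.

Let $N=\bigoplus N_\lambda$ be the slope decomposition and let $h$ be the least common denominator of the slopes. Define a bijection $\tau$ of $N$ by
$$\tau=p^{-h\lambda}F^h\quad\text{on }N_\lambda .$$
It commutes with $F$, with $V$, and with all automorphisms of the isocrystal $N$. For a lattice $M$ put $M^+=\sum_{i\in\Z}\tau^iM$. By the Dieudonn\'e--Manin theorem, $N$ acquires a $\tau$-fixed basis over $\bar K$. Hence $M^+$ is again a lattice, and $\tau M^+=M^+$.

We claim that there is a lattice $L$ such that
$$\tau L=L,\qquad \dim_P L/(FL+VL)\ge2 .$$
If $N$ has at least two slopes, take a direct sum of $\tau$-stable lattices in the $N_\lambda$. Each summand contributes at least $1$ to the dimension, since $F$ and $V$ are topologically nilpotent. If $N$ has one slope, then this slope is $1/2$ by the symmetry of the Newton polygon, and $\tau=FV^{-1}$. Any $\tau$-stable $L$ then satisfies $FL=VL$, and the dimension is $g-f\ge2$. This proves the claim.

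Choose independent linear forms $\phi_1,\phi_2$ on $L/pL$ that vanish on the image of $FL+VL$. For $t\in P$ let $M_t\subset L$ be the preimage of the kernel of $\phi_1+t\phi_2$. It is a lattice of colength one in $L$. Let $Y_t\in\Isog(X,P)$ be an abelian variety corresponding to $M_t$.

The $\tau$-fixed vectors of $(L/pL)\otimes_P\bar K$ form an $\F_{p^h}$-structure on this space. Choose a basis of fixed vectors, and let $x_t\in\mathbf P^{d-1}(\bar K)$ be given by the coordinate row of $\phi_1+t\phi_2$. The map $t\mapsto x_t$ is injective, and $M_t$ can be $\tau$-stable only if $x_t$ is $\F_{p^h}$-rational. So the set
$$T=\{t\in P:\ \tau M_t\ne M_t\}$$
has finite complement in $P$. For $t\in T$ we have $M_t\subsetneq M_t^+\subset L$, and therefore $M_t^+=L$.

Suppose that $s,t\in T$ and that $Y_s$ and $Y_t$ lie in the same Frobenius class. Then $\gamma M_s=M_t$, where $\gamma=eF^n$ for some automorphism $e$ of $N$ and some $n\in\Z$. Since $\gamma$ commutes with $\tau$, we get
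$$\gamma L=\gamma M_s^+=M_t^+=L .$$
Thus $\gamma$ induces a $p^n$-semilinear bijection of $(L/pL)\otimes_P\bar K$. It preserves the $\tau$-fixed vectors, so its matrix lies in $\GL_d(\F_{p^h})$. Consequently
\begin{equation}\label{orbit}
x_t=(x_sB)^{(p^n)}\quad\text{for some }B\in\GL_d(\F_{p^h}),
\end{equation}
where the exponent means that every coordinate is raised to the power $p^n$.

Assume now that the $Y_t$ lie in finitely many Frobenius classes. By \eqref{orbit} there is a finite set $S\subset\mathbf P^{d-1}(\bar K)$ such that every $x_t$ with $t\in T$ has the form $x^{(p^n)}$ with $x\in S$ and $n\in\Z$. As $\phi_1$ and $\phi_2$ are independent, some ratio of two coordinates of $x_t$ is a non-constant fractional linear function of $t$. For almost all $t\in P$ its value is then of the form $y^{p^n}$, with $y$ in a fixed finite set. This contradicts Lemma \ref{moebius}.
\end{proof}

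\section{Galois modules}\label{galois}

For a prime $\ell\ne p$ let $V_\ell(X)$ be the rational $\ell$-adic Tate module. At $p$ we have two $f$-dimensional representations of $\Gal(K)$ over $\Q_p$, indexed by the slopes $0$ and $1$:
$$W_0(X)=\Hom_{\bar K}(\Q_p/\Z_p,X[p^\infty])\otimes\Q,\qquad
W_1(X)=\Hom_{\bar K}(\mu_{p^\infty},X[p^\infty])\otimes\Q .$$
The algebra $E_p$ acts on both, and $E_\pp$ acts nontrivially on $W_\lambda(X)$ exactly when $\lambda\in\Sigma_\pp$. Cartier duality identifies $W_1(X)$ with the dual of $W_0(X^t)$, where $X^t$ is the dual abelian variety.

The finiteness assertions will follow from two properties of the pair $(X,K)$.
\begin{itemize}
\item[(A)] For each $Y\in\Isog(X,P)$, only finitely many $Y'\in\Isog(X,P)$ admit an isogeny $Y\to Y'$ of degree prime to $p$.
\item[(B)] For $\lambda=0,1$ the Galois module $W_\lambda(X)$ is semisimple, and the map $E_p\to\End_{\Gal(K)}(W_\lambda(X))$ is surjective.
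\end{itemize}

We shall use the following theorem of Zarhin and Mori. See \cite{MB2} and \cite{Z14}, which include the case $p=2$.

\begin{thm}\label{ZM}
Let $K$ be finitely generated over $\F_p$.
\begin{itemize}
\item[(i)] Up to isomorphism, only finitely many abelian varieties over $K$ receive a $K$-isogeny from $X$ of degree prime to $p$.
\item[(ii)] For $\ell\ne p$ the Galois module $V_\ell(X)$ is semisimple, has commutant $E\otimes\Q_\ell$, and determines $X$ up to $K$-isogeny.
\item[(iii)] For almost all $\ell$ the Galois module $X[\ell]$ is semisimple with commutant $\End_K(X)\otimes\F_\ell$.
\end{itemize}
\end{thm}

\begin{lem}\label{fg}
If $K$ is finitely generated over $\F_p$, then \textup{(A)} and \textup{(B)} hold.
\end{lem}

The semisimplicity in (B) is a theorem of D'Addezio \cite{DA}. The assertion about the commutant follows from the same work by a standard argument, which we include.

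\begin{proof}
An element $Y$ of $\Isog(X,P)$ is defined over some $K^{1/p^n}$, which is again a finitely generated field. Its finite subgroups of order prime to $p$ are \'etale, so they descend from $P$ to that field. Hence (A) follows from Theorem \ref{ZM}(i).

By duality it suffices to prove (B) for $\lambda=0$. Choose a smooth connected variety over a finite field, with function field $K$, over which $X$ extends to an abelian scheme with constant Newton polygon. Let $\mathcal M$ be the convergent $F$-isocrystal given by the first relative crystalline cohomology of this scheme, and let $\mathcal M^0\subset\mathcal M$ be its unit-root part. We need four known facts.
\begin{itemize}
\item[(a)] $\mathcal M$ comes from an overconvergent $F$-isocrystal $\mathcal M^\dagger$ \cite{Et}, and $\mathcal M^\dagger$ is semisimple (\cite{Pal} over curves, \cite[\S5.1]{DA} in general).
\item[(b)] Every endomorphism of $\mathcal M$ is induced by an element of $E_p$. This is \cite[Th.~2.6]{dJ} combined with the full faithfulness of the Dieudonn\'e functor \cite{BM}.
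\item[(c)] Unit-root convergent $F$-isocrystals are equivalent to continuous $\Q_p$-representations of the fundamental group \cite{Cr}. Under this equivalence $\mathcal M^0$ corresponds to the dual $W$ of $W_0(X)$, compatibly with endomorphisms.
\item[(d)] Every subobject of $\mathcal M^0$ is the unit-root part of an overconvergent subobject of $\mathcal M^\dagger$. This is a case of the theorem on $\dagger$-hulls \cite[\S4]{DA}, which builds on \cite{Ts}.
\end{itemize}
Let $W'\subset W$ be a Galois-stable subspace. By (c) and (d) it corresponds to the unit-root part of a subobject $\mathcal N^\dagger\subset\mathcal M^\dagger$. By (a) there is a projector onto $\mathcal N^\dagger$, and by (b) it is induced by an element of $E_p$. This element projects $W$ onto $W'$. Hence $W$ is semisimple.

Now apply this to $X\times X$. The graph of any $\varphi\in\End_{\Gal(K)}(W)$ is the image of $W\oplus W$ under an element of $\mathrm M_2(E_p)$. If $c\in\End_{\Q_p}(W)$ commutes with $E_p$, then $c\oplus c$ preserves this graph, so $c$ commutes with $\varphi$. Since $E_p$ is semisimple, the double centralizer theorem shows that $\varphi$ comes from $E_p$. Dualizing gives (B).
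\end{proof}

To pass to constant field $\bar{\F}_p$ we use a lemma of Zarhin \cite[\S3]{Z13}.

\begin{lem}\label{clifford}
Let $H$ be a closed normal subgroup of a profinite group $G$, with $G/H$ procyclic. Denote by $G_d$ the preimage in $G$ of the group of $d$th powers in $G/H$. Let $W$ be a continuous $d$-dimensional representation of $G$ over a locally compact field. If $W$ is absolutely irreducible under $G_d$, then it is absolutely irreducible under $H$.
\end{lem}

\begin{lem}\label{geom}
Let $K$ be finitely generated over $\bar{\F}_p$ and let $\End_K(X)=\Z$. Then $V_\ell(X)$ is absolutely irreducible for all $\ell\neq p$, and \textup{(A)} and \textup{(B)} hold.
\end{lem}

\begin{proof}
Choose a finitely generated subfield $K_0\subset K$ over which $X$ is defined and such that $K_0\bar{\F}_p=K$. Put $G=\Gal(K_0)$ and $H=\Gal(K)$. The quotient $G/H$ is procyclic. Each $G_d$ is the Galois group of a finitely generated subfield of $K$, over which $X$ has endomorphism ring $\Z$.

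By Theorem \ref{ZM}, the modules $V_\ell(X)$ for all $\ell\ne p$, and $X[\ell]$ for almost all $\ell$, are absolutely irreducible under $G_{2g}$. By Lemma \ref{fg}, if $f>0$, the modules $W_0(X)$ and $W_1(X)$ are absolutely irreducible under $G_f$. Lemma \ref{clifford} shows that all these modules are absolutely irreducible under $H$. (For $V_\ell(X)$ and $X[\ell]$ with $p>2$ this is proved in \cite{Z13}.) In particular (B) holds.

Let $Y\in\Isog(X,P)$. An isogeny $Y\to Y'$ of degree prime to $p$ is given by Galois-stable lattices in the spaces $V_\ell(Y)\cong V_\ell(X)$, $\ell\neq p$, almost all of which are the Tate modules of $Y$. Multiplying one of these lattices by a power of $\ell$ does not change the isomorphism class of $Y'$. An irreducible $\ell$-adic representation has only finitely many stable lattices up to homothety. It has just one if its reduction is irreducible, which is the case here for almost all $\ell$. This proves (A).
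\end{proof}

\section{Lattices and $p$-divisible groups}\label{lattices}

In this section $K$ is any field of characteristic $p$, and we assume that $f\ge g-1$. Over $P$ we have a canonical decomposition by slopes
$$X[p^\infty]=X_0\times X_{1/2}\times X_1 .$$
Here $X_{1/2}$ is trivial if $f=g$, and is a one-dimensional formal group of height $2$ if $f=g-1$.

Let $\LL$ be the set of isomorphism classes of pairs $(\Gamma,u)$, where $\Gamma$ is a $p$-divisible group over $P$ and $u\colon\Gamma\to X[p^\infty]$ is a quasi-isogeny. The group $E_p^*$ acts on $\LL$ by composition, with open stabilizers. This action commutes with the bijection
$$\Phi\colon(\Gamma,u)\mapsto(\Gamma^{(p)},\,u\circ\mathrm{Fr}_\Gamma^{-1}),$$
where $\mathrm{Fr}_\Gamma\colon\Gamma\to\Gamma^{(p)}$ is the relative Frobenius. The slope decomposition gives $\LL=\LL_0\times\LL_{1/2}\times\LL_1$. Consider the group
$$\GG=\prod_\pp\ \prod_{\lambda\in\Sigma_\pp}E_\pp^* ,$$
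which contains $E_p^*$ diagonally. We let it act on $\LL$, the factor with index $(\pp,\lambda)$ acting on $\LL_\lambda$ only. This extends the action of $E_p^*$.

\begin{lem}\label{action}
\begin{itemize}
\item[(i)] The stabilizers of points of $\LL$ in $\GG$ are compact and open.
\item[(ii)] $\Phi^2$ acts as the central element $z\in\GG$ whose $(\pp,\lambda)$-component is $p^{-2\lambda}$.
\item[(iii)] If \textup{(B)} holds, then $\GG$ has finitely many orbits on $\LL$.
\end{itemize}
\end{lem}

\begin{proof}
We treat each slope separately. For $\lambda=0,1$ the set $\LL_\lambda$ is the set of Galois-stable lattices in $W_\lambda(X)$. The algebra
$$C_\lambda=\prod_{\pp:\ \lambda\in\Sigma_\pp}E_\pp$$
acts faithfully on $W_\lambda(X)$, so the stabilizer of a lattice in $C_\lambda^*$ is compact and open. The relative Frobenius is an isomorphism on an \'etale group, and has the same kernel as $p$ on a multiplicative group. Therefore $\Phi$ acts on $\LL_\lambda$ as $p^{-\lambda}$.

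Assume (B). Then $C_\lambda$ is the commutant of $\Gal(K)$ in $\End(W_\lambda(X))$, and the $\Z_p$-span $R$ of the image of $\Gal(K)$ is an order in a semisimple algebra. Choose a maximal order $R'\supset R$ and an integer $c$ with $p^cR'\subset R$. All $R'$-stable lattices in $W_\lambda(X)$ are isomorphic as $R'$-modules, so they form one $C_\lambda^*$-orbit. Every $R$-stable lattice $\Lambda$ lies between $p^cR'\Lambda$ and $R'\Lambda$. Hence $C_\lambda^*$ has finitely many orbits on $\LL_\lambda$.

Finally let $X_{1/2}\neq0$. Its finite subgroups are the kernels of the powers of Frobenius. So $\LL_{1/2}$ is a single free orbit of $\Phi^{\Z}$, and $\Phi^2$ acts on it as $p^{-1}$. The endomorphism algebra of $X_{1/2}$ is a division algebra. Hence exactly one $\pp$ has $1/2\in\Sigma_\pp$, and this $E_\pp$ is a division algebra. The group $E_\pp^*$ acts on $\LL_{1/2}\cong\Z$ by translations, through a nonzero multiple of its valuation. The stabilizers are compact and open, and there are at most two orbits.
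\end{proof}

\begin{lem}\label{compact}
The space $E_p^*\backslash\GG$ is compact if and only if $\delta(X)=0$. The space $E_p^*z^{\Z}\backslash\GG$ is compact if and only if $\delta(X)\le1$.
\end{lem}

\begin{proof}
Let $\lambda_\pp$ be the least element of $\Sigma_\pp$. The map
$$(g_{\pp,\lambda})\longmapsto(g_{\pp,\lambda_\pp}^{-1}\,g_{\pp,\lambda})_{\lambda\ne\lambda_\pp}$$
identifies $E_p^*\backslash\GG$ with the group
$$Q=\prod_\pp(E_\pp^*)^{\#\Sigma_\pp-1}.$$
The element $z$ acts on $Q$ as multiplication by the central element $z'$ with components $p^{-2(\lambda-\lambda_\pp)}$. None of these components is $1$.

If $\delta(X)=0$, then $Q$ is trivial. If $\delta(X)=1$, then $Q$ is the multiplicative group of a $p$-adic division algebra, so $Q$ is not compact but $Q/z'^{\Z}$ is. In general, the tuples of diagonal matrices whose diagonal entries are powers of $p$ form a closed discrete subgroup of $Q$. It contains $z'$ and is isomorphic to $\Z^{\delta(X)}$. Hence for $\delta(X)\ge2$ neither $Q$ nor $Q/z'^{\Z}$ is compact.
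\end{proof}

\begin{thm}\label{core}
Let $f\ge g-1$. If $\Isog(X,P)$ is finite, then $\delta(X)=0$. If it consists of finitely many Frobenius classes, then $\delta(X)\le1$. If \textup{(A)} and \textup{(B)} hold, both implications are equivalences.
\end{thm}

\begin{proof}
Given $Y\in\Isog(X,P)$, choose a quasi-isogeny $u\colon Y\to X$. It is unique up to $E^*$, so $Y\mapsto(Y[p^\infty],u)$ defines a map
$$\pi\colon\Isog(X,P)\longrightarrow E_p^*\backslash\LL .$$
This map carries Frobenius twisting to $\Phi$. It is surjective, because every finite subgroup of $X[p^\infty]$ is the kernel of an isogeny of $X$.

We claim that under (A) the fibers of $\pi$ are finite. Suppose that $\pi(Y)=\pi(Y')$, with quasi-isogenies $u$ and $u'$. The group $E^*$ is dense in $E_p^*$, and stabilizers are open. So after changing $u'$ by an element of $E^*$ we may assume that $(Y[p^\infty],u)$ and $(Y'[p^\infty],u')$ are the same point of $\LL$. Then $u'^{-1}u$ induces an isomorphism of $p$-divisible groups. Its product with a suitable integer prime to $p$ is an isogeny $Y\to Y'$ of degree prime to $p$. The claim follows.

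It remains to count the orbits of $E_p^*$ and of $E_p^*\times\Phi^{\Z}$ on $\LL$. By Lemma \ref{action}(ii), the second group has finitely many orbits if and only if $E_p^*z^{\Z}$ does. Let $\mathcal H$ be either $E_p^*$ or $E_p^*z^{\Z}$. By Lemma \ref{action}(i), each $\GG$-orbit in $\LL$ has the form $\GG/\mathcal U$ with $\mathcal U$ compact and open. The set $\mathcal H\backslash\GG/\mathcal U$ is finite exactly when $\mathcal H\backslash\GG$ is compact. Thus finiteness of $\mathcal H\backslash\LL$ implies compactness of $\mathcal H\backslash\GG$. Under (B) the converse also holds, by Lemma \ref{action}(iii). Now apply Lemma \ref{compact}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

By Lemma \ref{perfect} we may pass freely between $\Isog(X,K)$ and $\Isog(X,P)$.

\begin{proof}[Proof of Theorem \ref{main}]
An infinite finitely generated field is not algebraic over $\F_p$. So if $f\le g-2$, there are infinitely many Frobenius classes by Theorem \ref{infinite}. Let $f\ge g-1$. Lemma \ref{fg} and Theorem \ref{core} give (ii), and show that $\Isog(X,K)$ is finite if and only if $\delta(X)=0$.

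Suppose that $\Isog(X,K)$ is finite, and choose a polarization of $X$. An abelian variety has only finitely many polarizations of given degree up to automorphism \cite{NN}. Hence the Frobenius twists of the polarized variety $X$ fall into finitely many isomorphism classes over $\bar K$. Its point on the coarse moduli space over $\F_p$ therefore has a finite Frobenius orbit, and so is an $\bar{\F}_p$-point. Thus $X$ is isotrivial.

Conversely, let $u$ be a $\bar K$-isogeny from $X$ to an abelian variety $A$ defined over $\F_q$, and let $\varphi$ be the Frobenius endomorphism of $A$. The pair $(A,u)$ has finitely many conjugates $(A^\sigma,u^\sigma)$ under $\Gal(K)$. Homomorphisms between constant abelian varieties are constant. So we can choose $n$ such that all endomorphisms of $A$, and all the quasi-isogenies $u^\sigma u^{-1}$, are defined over $\F_{q^n}$. Then $\varpi=u^{-1}\varphi^nu$ is Galois-invariant and central in $\End_{\bar K}(X)\otimes\Q$. It therefore lies in the center of $E$.

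The slopes of $X_\pp$ are the normalized $p$-adic valuations of the eigenvalues of $\varpi$ on its Dieudonn\'e module. These eigenvalues are the $\Q_p$-conjugates of one element of the center of $E_\pp$, so they all have the same valuation. Hence $\#\Sigma_\pp=1$ for all $\pp$, that is, $\delta(X)=0$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
If $f\le g-2$, then $g\ge2$, the variety $X$ is not ordinary, and Theorem \ref{infinite} applies. Let $f\ge g-1$. Conditions (A) and (B) hold by Lemma \ref{fg} or Lemma \ref{geom}. By Theorem \ref{core}, there are finitely many Frobenius classes if and only if $X$ has at most two distinct slopes. The set of slopes is $\{0,1\}$ if $X$ is ordinary, $\{1/2\}$ if $X$ is a supersingular elliptic curve, and $\{0,1/2,1\}$ if $f=g-1\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shaf}]
By Theorems \ref{main} and \ref{trivial}, it is enough to show that the abelian varieties in question lie in finitely many isogeny classes. Let $\Pi$ be the tame fundamental group of $U$. It is topologically finitely generated.

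For finite $k$ we follow Faltings' argument \cite{F1}. The intersection $\Pi'$ of all open subgroups of $\Pi$ of index at most $\ell^{8g^2}$ is open and normal. By Chebotarev's theorem there is a finite set $S$ of closed points of $U$ whose Frobenius conjugacy classes cover $\Pi/\Pi'$. Given $X$ and $Y$, let $R$ be the $\Z_\ell$-span of the image of $\Pi$ in $\End(V_\ell(X))\times\End(V_\ell(Y))$. Its rank is at most $8g^2$, so $\Pi\to(R/\ell R)^*$ factors through $\Pi/\Pi'$. By Nakayama's lemma, $R$ is spanned by the Frobenius elements above $S$.

It follows that the Frobenius traces at $S$ determine the character of $V_\ell(X)$. By Theorem \ref{ZM}(ii) they determine the isogeny class of $X$. These traces are integers, and they are bounded by Weil's estimate. Hence there are finitely many isogeny classes.

Now let $k=\bar{\F}_p$. Litt \cite{Li} proved that $\Pi$ has, up to isomorphism, only finitely many continuous semisimple $\Q_\ell$-representations of a given dimension that extend to the fundamental group of a model of $U$ over some finite field. Here the finite field may depend on the representation. Each of our $X$ descends to the function field of such a model, and $V_\ell(X)$ is absolutely irreducible by Lemma \ref{geom}. Thus only finitely many modules $V_\ell(X)$ occur.

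It remains to see that $V_\ell(X)$ determines $X$ up to isogeny. This is proved in \cite{Z13} for $p>2$, and we recall the argument, which works for every $p$. Let $V_\ell(X)\cong V_\ell(Y)$. Descend $X$ and $Y$ to a global field $K_0\subset K$ with $K_0\bar{\F}_p=K$. The space $\Hom_{\Gal(K)}(V_\ell(X),V_\ell(Y))$ is a line, on which $\Gal(K/K_0)$ acts by a character $\chi$. Hence $V_\ell(Y)\cong V_\ell(X)\otimes\chi$ as $\Gal(K_0)$-modules. Both Tate modules have the $g$th power of the cyclotomic character as their determinant, so $\chi^{2g}=1$. They therefore become isomorphic over a finite extension of $K_0$ inside $K$. By Theorem \ref{ZM}(ii), $X$ and $Y$ are isogenous over $K$.
\end{proof}

\end{document}
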